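\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage[a4paper,margin=27mm]{geometry}
\usepackage[hidelinks]{hyperref}
\setlist{nosep}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SR}{\mathrm{SR}}
\newcommand{\EA}{\mathrm{EA}}
\newcommand{\NS}{\mathrm{NS}}
\newcommand{\A}{\mathsf A}
\newcommand{\E}{\mathbb E}
\newcommand{\id}{\mathrm{id}}
\newcommand{\bi}{\mathbf i}

\title{Entanglement-assisted channel interconversion\\ is uncomputable at second order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the conversion of one classical memoryless channel into another
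with shared entanglement. The first-order rate is the ratio of the
capacities, and Oufkir and Berta recently found a closed formula for the
second-order term under non-signalling assistance. Our main result is
that no computable formula exists for entanglement. Even the sign of the
second-order term is undecidable, and no algorithm can distinguish pairs
with zero error at the capacity ratio from pairs whose limiting error is
at least an absolute constant. This follows from an exact criterion. We
associate two channels with a nonlocal game, and prove that shared
randomness or entanglement attains the non-signalling coefficient if and
only if the game has value one with that resource. In particular,
entanglement can improve second-order interconversion, although it
improves neither coding nor simulation at this order. We also show that
entanglement falls strictly short of the non-signalling coefficient for
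every nontrivial BEC-to-BSC conversion, at every error. The proofs rest
on a one-shot broadcast converse with quantum side information, derived
from Frenkel's integral formula for the relative entropy.
\end{abstract}

\section{Introduction}
\noindent\textbf{AI disclaimer.} {\it The results and the text of this
manuscript were produced by an AI system.}

\medskip
Channel interconversion asks how many uses of a target channel $W$ can be
reproduced from $n$ uses of a resource channel $T$. The sender and the
receiver may be assisted by shared randomness (SR), by entanglement (EA),
or by a non-signalling box (NS). For classical channels, all three give
the first-order rate $r=C_T/C_W$
\cite{shannon,bennett,cubitt}. They also give the same second-order term
when one of the two channels is noiseless
\cite{hayashi,ppv,matthews,cao}.

For two noisy channels, Oufkir and Berta \cite{ob} determined the NS
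second-order term. It depends only on the capacities and the dispersions.
They showed that shared randomness can be strictly worse, and left open
the effect of entanglement. One might expect a similar formula. Indeed,
entanglement-assisted coding and simulation have single-letter
second-order expansions for every quantum channel, and both agree with
their NS counterparts \cite{bertacheng}. We show that this expectation
fails for interconversion, already for classical channels.

\subsection{Overview of main results}
For $\A\in\{\SR,\EA,\NS\}$, let $e_\A(n,m)$ be the optimal worst-input
total variation error in converting $T^{\otimes n}$ to $W^{\otimes m}$.
Let $m_\A^*(n,\epsilon)$ be the largest $m$ with
$e_\A(n,m)\le\epsilon$. We write $\underline d{}^{\,\A}_\epsilon$ and
$\overline d{}^{\,\A}_\epsilon$ for the lower and upper limits of
\[
 \frac{C_W\,m_\A^*(n,\epsilon)-nC_T}{\sqrt n}.
\]
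Suppose that each channel has a single, positive capacity-achieving
dispersion, and put
\begin{equation}\label{eq:profile}
 D_d(\xi)=\Phi\!\left(\frac{\xi}{\sqrt{V_T}}\right)
        -\Phi\!\left(\frac{\xi-d}{\sqrt{rV_W}}\right),\qquad
 \mathcal E(d)=\sup_{\xi\in\mathbb R}D_d(\xi),
\end{equation}
where $\Phi$ is the standard normal distribution function. By
\cite[Theorem~1.1 and Proposition~4.1]{ob}, the NS error at length
$m_n(d)=\lfloor rn+d\sqrt n/C_W\rfloor$ tends to $\mathcal E(d)$, and the
NS coefficient is the solution $d_\epsilon$ of
$\mathcal E(d_\epsilon)=\epsilon$. The pair is \emph{resonant} if
$V_T=rV_W$. In that case $\mathcal E(0)=0$ and
$d_\epsilon=2\sqrt{V_T}\,\Phi^{-1}((1+\epsilon)/2)>0$.

\begin{theorem}[Uncomputability at second order]\label{thm:main}
There are a finite channel $W_0$ with dispersion $V>0$, constants
$\epsilon_0>0$ and $g_\epsilon>0$ for $0<\epsilon<1$, and an algorithm
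with the following property. Given a Turing machine, the algorithm
returns an integer $k$ and a finite channel $T$ with rational entries.
The channels $T$ and $W=W_0\otimes\id_k$ have equal capacities and
dispersion $V$, and:
\begin{enumerate}[label=(\roman*)]
\item If the machine halts, then $e_\EA(n,n)=0$ for every $n$, and
$\underline d{}^{\,\EA}_\epsilon=\overline d{}^{\,\EA}_\epsilon
=d_\epsilon>0$ for every $\epsilon$.
\item If it does not halt, then $\liminf_n e_\EA(n,n)\ge\epsilon_0$, and
$\overline d{}^{\,\EA}_\epsilon\le d_\epsilon-g_\epsilon$ for every
$\epsilon$. Moreover, $\overline d{}^{\,\EA}_\epsilon<0$ for
$\epsilon<\epsilon_0$.
\end{enumerate}
\end{theorem}

Here $\id_k$ is the noiseless channel on $k$ symbols. The first-order
rate, the dispersions, and the NS coefficient are the same for all these
pairs. Nevertheless, at any fixed error, no algorithm approximates the EA
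coefficient to within $g_\epsilon/3$. This excludes every formula that
can be evaluated to prescribed accuracy, whether single-letter or not.

\subsection{Relation to nonlocal games}\label{sec:games}
Theorem~\ref{thm:main} follows from an exact criterion for a family of
channels. A \emph{partition game} $G$ consists of integers $K,k\ge2$ and
$R\ge1$, maps $\pi_i:[K]\to[N_i]$ for $i\in[R]$, and nonempty sets
$\mathcal A_c\subseteq\mathbb Z_k^R$ for $c\in[K]$. All fibres of $\pi_i$
must have size $K/N_i$. The referee chooses a \emph{context} $c\in[K]$
and an index $i\in[R]$, uniformly and independently. The sender receives
$c$ and answers $a\in\mathcal A_c$. The receiver receives $(i,\pi_i(c))$
and must answer $a_i$. Let $\omega_\SR(G)$ and $\omega_\EA(G)$ be the
suprema of the winning probability with shared randomness and with
entanglement.

Add two indices $0$ and $*$, where $\pi_0$ is constant and $\pi_*$ is the
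identity. Thus $N_0=1$ and $N_*=K$. Put $a_0=a_*=0$ for every answer.
With $i$ uniform on $\mathcal I=\{0,*\}\cup[R]$, define
\begin{equation}\label{eq:channels}
 \begin{aligned}
 T_G&:\ (c,a,\beta)\longmapsto(i,\pi_i(c),\beta+a_i),\\
 W_G&:\ (c,\beta)\longmapsto(i,\pi_i(c),\beta),
 \end{aligned}
\end{equation}
for $c\in[K]$, $a\in\mathcal A_c$ and $\beta\in\mathbb Z_k$. Both
channels have capacity and dispersion
\begin{equation}\label{eq:CV}
 C=\log k+\E\log N_i,\qquad V=\Var(\log N_i)>0.
\end{equation}
The pair is therefore resonant, with $r=1$, whatever the game.

\begin{theorem}[Resonance and perfect strategies]\label{thm:game}
Let $\A\in\{\SR,\EA\}$, and consider conversion from $T_G$ to $W_G$.
\begin{enumerate}[label=(\roman*)]
\item If $\omega_\A(G)=1$, then $e_\A(n,n)=0$ for every $n$, and
$e_\A(n,m_n(d))\to\mathcal E(d)$ for every real $d$.
\item For every $\Lambda<\infty$ there is $c_0>0$, depending only on
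$K$, $R$ and $\Lambda$, such that for $|d|\le\Lambda$,
\begin{equation}\label{eq:gap}
 \liminf_{n\to\infty}e_\A(n,m_n(d))
 \ge2\Phi\!\left(\frac d{2\sqrt V}\right)-1
   +c_0\bigl(1-\omega_\A(G)\bigr)^8 .
\end{equation}
\end{enumerate}
Consequently, for each $0<\epsilon<1$, we have
$\overline d{}^{\,\A}_\epsilon=d_\epsilon$ if and only if
$\omega_\A(G)=1$.
\end{theorem}

The bound \eqref{eq:gap} covers arbitrary block protocols and entangled
states of any dimension. Its constant does not depend on the answer
alphabet. We can thus apply the version of
$\mathrm{MIP}^*=\mathrm{RE}$ \cite{mipre} with a constant number of
questions \cite{nz,ms}. This gives the absolute constants in
Theorem~\ref{thm:main}.

\subsection{From channel protocols to game strategies}
\paragraph{Converse.}
The number of bits delivered by the resource fluctuates on the scale
$\sqrt n$, and the sender does not see the fluctuation. Near a critical
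threshold, a protocol attaining the NS error must turn almost every
additional received bit into information about the target input
(Lemma~\ref{lem:patterns}). We show that the additional bits must then be
almost unpredictable to the receiver, even if the noiseless part of the
target input is revealed (Proposition~\ref{prop:broadcast}). For $T_G$,
these bits describe contexts. The receiver's system is therefore nearly
independent of the context used at a typical position.

On the other hand, the total entropy of the resource output is limited
once the noiseless part is known (Lemma~\ref{lem:fano}). Unpredictable
contexts use up this entropy, so the answers must be predictable. A
system that predicts the answers but is independent of the context yields
a winning strategy, by Uhlmann's theorem.

The main difficulty is that the protocol fails with constant probability.
Fano's inequality would then lose order $n$, whereas the effect has order
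$\sqrt n$. The SR converse of \cite{ob} conditions on the simultaneous
success of two decoders. With entanglement there is no such event, since
the two measurements need not commute. We instead write relative entropy
as an integral over testing thresholds and apply data processing at each
threshold. Only a window of width $O(\sqrt n)$ is retained.

\paragraph{Achievability.}
A perfect strategy lets the receiver subtract $a_i$, which converts $T_G$
to $W_G$ one use at a time. Coding and simulation on $O(\sqrt n)$
positions then supply the additional target uses allowed at positive
error.

\subsection{Separation of the assistance classes}
Take the Mermin--Peres magic square \cite{mermin,peres}. The contexts are
its three rows and three columns, and $\mathcal A_c$ contains the four
binary assignments with the required parity. Let $\pi_i(c)$ be the cell
of $c$ on the $i$th cyclic diagonal. Then $K=6$, $R=N_i=3$ and $k=2$. The
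resource has $48$ inputs, the target has $12$, and both have $32$
outputs. This game has $\omega_\SR<1=\omega_\EA$.

\begin{corollary}\label{cor:separations}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For the magic-square channels,
$\overline d{}^{\,\SR}_\epsilon<\underline d{}^{\,\EA}_\epsilon
=d_\epsilon$ for every $0<\epsilon<1$.
\item For channels of equal capacity, deciding whether
$e_\SR(n,n)\to0$ is NP-hard.
\item There is a pair of equal capacity with $\liminf_ne_\EA(n,n)>0$ for
which commuting-operator measurements convert $T$ to $W$ exactly.
\end{enumerate}
\end{corollary}

Our converse also applies to the example singled out in \cite{ob}. There,
shared randomness was shown to be worse than NS assistance for resonant
BEC-to-BSC pairs at a sufficiently small error. Entanglement does not
close this gap, and neither restriction is needed.

\begin{theorem}[BEC-to-BSC conversion]\label{thm:bec}
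Let $T=\mathrm{BEC}(1-\alpha)$ and $W=\mathrm{BSC}(q)$, with erasure
probability $1-\alpha\in(0,1)$ and crossover probability $q\in(0,1/2)$.
Then $\overline d{}^{\,\EA}_\epsilon<d_\epsilon$ for every
$0<\epsilon<1$. If the pair is resonant, then
$\liminf_ne_\EA(n,\lfloor rn\rfloor)>0$.
\end{theorem}

Section~\ref{sec:second} proves Theorems~\ref{thm:main}
and~\ref{thm:game} and the corollary. Appendix~\ref{app:bec} proves
Theorem~\ref{thm:bec}.

\subsection{Entanglement assistance and related work}
Entanglement is known to help with classical channels in zero-error
problems \cite{cubitt}, on multiple access channels \cite{leditzky}, and
when the sender has causal state information \cite{yaojafar}. The idea of
building a channel from a game, or from a Kochen--Specker set, comes from
this literature. Undecidability has been obtained for multiple access
channels \cite{leditzky} and for one-shot zero-error capacities
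\cite{bmz,douglas}. Our setting has one sender, one receiver, no side
information, and a fixed positive error. Its first-order rate and its
strong converse exponent \cite{oyb} both have single-letter formulas.

\paragraph{Proof ingredients.}
The auxiliary variable in our converse comes from source broadcasting
\cite{rfz,kop}. Its use for interconversion, with two nested erasure
patterns, is due to Oufkir and Berta \cite[Appendix~C]{ob}. We also adapt
their self-conversion protocol \cite[Proposition~C.2]{ob}. The integral
formula is due to Frenkel \cite{frenkel}, in the form given by Hirche and
Tomamichel \cite{ht}. Extracting a strategy from one coordinate by
Uhlmann's theorem is familiar from parallel repetition \cite{jpy}. The
new steps are the quantum broadcast converse, the channels
\eqref{eq:channels}, and the proof that second-order optimality forces a
winning strategy with a loss independent of the answer alphabet.

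\subsection{Conclusion and further questions}
Second-order interconversion separates SR from EA, and EA from NS. The EA
coefficient cannot be computed from the transition matrices, even though
its coding and simulation endpoints have closed forms. Exact formulas can
therefore be sought only for restricted families of channels.

We do not determine the EA coefficient for BEC-to-BSC conversion, and we
have not evaluated the constant $\epsilon_0$. The channels in
Theorem~\ref{thm:main} are highly structured, so a formula for generic
pairs is not excluded. Our results also do not decide whether the SR
coefficient is computable.

\section{Assisted protocols and information parameters}
Alphabets are finite and logarithms are base two. Entropies of quantum
systems are von Neumann entropies. The letters $S,X,Y,Z$ denote whole
words: the target input, the resource input, the resource output, and the
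simulated output.

\subsection{Operational task}
In an EA protocol, the sender obtains $X$ by a measurement depending on
$S$. This leaves the receiver's system $E$ in subnormalized states
$\rho^{x|s}$ with
\begin{equation}\label{eq:steering}
 \sum_x\rho^{x|s}=\rho_E\qquad\text{for every }s.
\end{equation}
The receiver obtains $Z$ by a measurement $\{M^y_z\}_z$ on $E$. As in
\cite{ob}, $e_\EA(n,m)$ is the infimum, over protocols, of the largest
total variation distance between the law of $Z$ given $S=s$ and
$W^{\otimes m}(\cdot\mid s)$. Truncating the shared state shows that
finite-dimensional systems suffice for this infimum. By Naimark dilation,
we take the receiver's measurements to be projective. An SR protocol is
the case where $E$ is classical and includes the receiver's private
randomness. For both classes, the error is nondecreasing in $m$.

In the converses, we let the parties permute the resource positions by a
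shared uniform permutation, stored in $E$. The simulated channel does not
change. We call the resulting protocol \emph{symmetrized}. A permutation
of the coordinates of $X$ now amounts to relabelling this register. Hence
entropies conditioned on $E$ are invariant under such permutations.

\subsection{Channels with a state known to the receiver}
All our resources have the form $x\mapsto(i,y_i(x))$. The state $i$ has a
law $p$ of full support, independent of $x$, and the map $y_i$ takes
values in a set of size $2^{j_i}$. There is an input law that makes every
$y_i$ uniform. This law achieves capacity, and its information density is
$j_i$. Thus
\[
 C_T=\E j_i,\qquad V_T=\Var j_i .
\]
There are also two states $0$ and $*$ such that $y_0$ is a function of
$y_*$ and $j_0<j_*$. We call such a channel a \emph{state channel}. The
BEC is an example, with $j_0=0$ and $j_*=1$. The channels
\eqref{eq:channels} are examples with $j_i=\log(kN_i)$, as one sees by
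choosing $c$ and $\beta$ uniformly and $a$ as a function of $c$. This
proves \eqref{eq:CV}.

A \emph{pattern} is a word $\bi$ of $n$ states. Put
\[
 J(\bi)=\sum_{l=1}^nj_{i_l},\qquad
 \xi(\bi)=\frac{J(\bi)-nC_T}{\sqrt n}.
\]
Given the pattern, the resource output is a function of $X$ with at most
$2^{J(\bi)}$ values.

The uniform input achieves capacity for all our targets, and we take $S$
to be uniform. Define
\[
 j_W(s,z)=\log\frac{W^{\otimes m}(z\mid s)}{\E\,W^{\otimes m}(z\mid S)},
 \qquad
 L=\frac{j_W(S,Z)-nC_T}{\sqrt n},
\]
with the value $-\infty$ allowed. Since $\E2^{j_W(S,z)}=1$ for each $z$,
we have $\Pr\{j_W(S,z)\ge t\}\le2^{-t}$. For each resource output, the
receiver's subnormalized state is at most $\rho_E$ by
\eqref{eq:steering}. Summing over outputs gives
\begin{equation}\label{eq:meta}
 \Pr\{j_W(S,Z)\ge J(\bi)+\lambda\mid\bi\}\le2^{-\lambda}.
\end{equation}

\section{One-shot bounds with quantum side information}
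We consider one encoder and two decoders. Let $U$ be generated from $S$
by a classical channel, independently of the protocol. Let $Y_1$ and
$Y_+$ be functions of $X$, where $Y_1$ has at most $2^J$ values. The first
decoder measures $E$ depending on $Y_1$ and obtains $Z_1$. The second
measures $E$ depending on $(Y_1,Y_+)$ and obtains $Z_2$. These are
separate experiments, and no joint law of $Z_1$ and $Z_2$ is used.

Let $f_1,f_2$ take values in $[-\infty,\infty)$ and satisfy
\begin{equation}\label{eq:scores}
 \E\,2^{f_1(U,z)}\le1,\qquad
 \E\bigl[2^{f_2(S,u,z)}\mid U=u\bigr]\le1
 \qquad\text{for all }u,z.
\end{equation}
Put $F_1=f_1(U,Z_1)$ and $F_2=f_2(S,U,Z_2)$. If $\{M^y_z\}$ is the first
decoder, the event $F_1\ge t$ corresponds to the projections
$N^t_{u,y}=\sum_{z:f_1(u,z)\ge t}M^y_z$. Markov's inequality gives
\begin{equation}\label{eq:N}
 \sum_uP(u)N^t_{u,y}\le2^{-t}\,\mathbf1 .
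\end{equation}

\subsection{Converse: the additional output must be unpredictable}
\begin{proposition}[One-shot broadcast converse]\label{prop:broadcast}
For $0\le t_0\le t_1$ and $\lambda>0$,
\[
 H(Y_+\mid UY_1E)\ge\int_{t_0}^{t_1}
 \Bigl(\Pr\{F_2\ge t+\lambda\}-\Pr\{J-F_1>t-2\lambda\}
       -9\cdot2^{-\lambda/2}\Bigr)dt .
\]
\end{proposition}
\begin{proof}
Write $\Delta_t(\rho\|\sigma)=\Tr(\rho-2^t\sigma)_+$. Frenkel's formula
\cite{frenkel}, as stated in \cite[Corollary~2.3]{ht} and converted to
bits, reads
\begin{equation}\label{eq:frenkel}
 D(\rho\|\sigma)=\int_0^\infty
 \bigl(\Delta_t(\rho\|\sigma)+2^{-t}\Delta_t(\sigma\|\rho)\bigr)dt .
\end{equation}
Let $\rho_2$ be the state of $SUY_1Y_+E$. Let $\sigma_2$ be obtained from
it by resampling $S$ from $P(s\mid u)$. Tracing out $Y_+$ gives $\rho_1$
and $\sigma_1$. Since $Y_+$ is classical,
\[
 H(Y_+\mid UY_1E)\ge I(S;Y_+\mid UY_1E)
 =D(\rho_2\|\sigma_2)-D(\rho_1\|\sigma_1).
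\]
Both terms in the integrand of \eqref{eq:frenkel} satisfy data processing
for each $t$. We may therefore discard the second term and all thresholds
outside $[t_0,t_1]$:
\begin{equation}\label{eq:window}
 H(Y_+\mid UY_1E)\ge\int_{t_0}^{t_1}
 \bigl(\Delta_t(\rho_2\|\sigma_2)-\Delta_t(\rho_1\|\sigma_1)\bigr)dt .
\end{equation}
By \eqref{eq:scores}, the test $F_2\ge t+\lambda$ has probability at most
$2^{-t-\lambda}$ under $\sigma_2$. Hence
\begin{equation}\label{eq:lower}
 \Delta_t(\rho_2\|\sigma_2)\ge\Pr\{F_2\ge t+\lambda\}-2^{-\lambda}.
\end{equation}

For the other term, let $\Pi$ project onto the positive part of
$\rho_1-2^t\sigma_1$. It has blocks $\Pi_{s,u,y}$ acting on $E$, and
$\Tr\sigma_1\Pi\le2^{-t}$. Put
$\overline\Pi_{u,y}=\sum_sP(s\mid u)\Pi_{s,u,y}$, and let $Q_{u,y}$ be its
spectral projection for $[0,2^{\lambda-t}]$. Since
$\Tr\rho_1\overline\Pi=\Tr\sigma_1\Pi$, Markov's inequality gives
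$\Tr\rho_1(\mathbf1-Q)\le2^{-\lambda}$.

Let $N=N^{J-t+2\lambda}$, and let $\psi$ purify $\rho_1$. Each block of
$\rho_1$ is at most $P(s,u)\rho_E$ by \eqref{eq:steering}. Neither $N$
nor $Q$ depends on $s$. Using \eqref{eq:N}, we obtain
\begin{align*}
 \|\Pi QN\psi\|^2
 &\le\sum_{u,y}P(u)\Tr\bigl[\rho_EN_{u,y}Q_{u,y}
                 \overline\Pi_{u,y}Q_{u,y}N_{u,y}\bigr]\\
 &\le2^{\lambda-t}\,2^J\,2^{-(J-t+2\lambda)}=2^{-\lambda}.
\end{align*}
Now write $\psi=(\mathbf1-Q)\psi+Q(\mathbf1-N)\psi+QN\psi$. The triangle
inequality gives
$\|\Pi\psi\|\le\|(\mathbf1-N)\psi\|+2\cdot2^{-\lambda/2}$, and so
\[
 \Delta_t(\rho_1\|\sigma_1)\le\|\Pi\psi\|^2
 \le\Pr\{J-F_1>t-2\lambda\}+8\cdot2^{-\lambda/2}.
\]
Substitute this bound and \eqref{eq:lower} in \eqref{eq:window}.
\end{proof}

\subsection{An entropy bound for functions of the output}
The next inequality is of Fano type. Its failure term involves only the
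alphabet of the function considered. This will remove the dependence on
the answer alphabet.

\begin{lemma}\label{lem:fano}
Let $Y'$ be a function of $Y_1$ with values in a set of size $2^{J'}$.
For $t\le J$ and $\lambda>0$,
\[
 H(Y'\mid UE)\le J-t+\lambda+1
       +\bigl(\Pr\{F_1<t\}+2^{-\lambda}\bigr)J' .
\]
\end{lemma}
\begin{proof}
Let $B_{u,y'}$ be the sum of $N^t_{u,y}$ over all $y$ mapped to $y'$.
Consider the test $B(B+2^{-\lambda})^{-1}$ on $Y'UE$. By operator
monotonicity, its block at $(u,y')$ is at least
$(1-2^{-\lambda})N^t_{u,y}$ for each such $y$. It therefore accepts the
actual state with probability $w\ge\Pr\{F_1\ge t\}-2^{-\lambda}$.

The marginal on $UE$ is $P_U\otimes\rho_E$, and the test is at most
$2^\lambda B$. If $Y'$ is replaced by an independent uniform variable,
\eqref{eq:N} bounds the acceptance probability by $2^{\lambda+J-t-J'}$.
Data processing gives
\[
 J'-H(Y'\mid UE)\ge w\,(J'-J+t-\lambda)-1,
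\]
which implies the claim.
\end{proof}

\section{Second-order characterization}\label{sec:second}
We first find two patterns to which the one-shot bounds can be applied.
All limits below may be taken along a subsequence of blocklengths.

\begin{lemma}[Two patterns]\label{lem:patterns}
Let $T$ be a state channel. Consider symmetrized protocols whose errors
tend to $e$ and whose lengths satisfy $(mC_W-nC_T)/\sqrt n\to d$. Then
$\eta(t):=e-D_d(t)\ge0$ for all $t$.

Fix $\xi_*\in\mathbb R$ and $0<\delta\le1$, and put
$n_+=\lceil\delta\sqrt n/(j_*-j_0)\rceil$. For large $n$ there is a
pattern $\bi_1$ in which each state $i$ occurs $np_i+O(\sqrt n)$ times,
and $\xi(\bi_1)\le\xi_*+\delta^{3/2}$. Changing $n_+$ of its entries from
$0$ to $*$ gives a pattern $\bi_2$, and
\begin{align}
 \Pr\{L\le\xi_*\mid\bi_1\}+\Pr\{L\le\xi_*\mid\bi_2\}
   &\le c_1\,\eta(\xi_*)\,\delta^{-3/2}+o(1),\label{eq:pat1}\\
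 \Pr\{L\le\xi_*+\delta\mid\bi_2\}
   &\le c_1\,\eta(\xi_*+\delta)\,\delta^{-3/2}+o(1).\label{eq:pat2}
\end{align}
The constant $c_1$ depends only on $p$, the differences $j_i-j_0$, and an
upper bound on $|\xi_*|$.
\end{lemma}
\begin{proof}
For the random pattern, $\xi(\bi)$ converges in law to $N(0,V_T)$. For the
ideal target, $L$ converges in law to $N(d,rV_W)$. Equation
\eqref{eq:meta} with $\lambda=\log n$ shows that
$\Pr\{\xi(\bi)\le t<L\}\to0$. Consequently
\begin{equation}\label{eq:slack}
 \Pr\{L\le t<\xi(\bi)\}
 =\Pr\{L\le t\}-\Pr\{\xi(\bi)\le t\}+o(1)\le\eta(t)+o(1).
\end{equation}
In particular, $\eta(t)\ge0$.

By symmetrization, the law of $L$ given $\bi$ depends only on the count
vector $\tau$ of $\bi$. Let $\mathcal T$ contain the count vectors with
$\|\tau-np\|_\infty\le M\sqrt n$ and
$\xi_*<\xi(\tau)\le\xi_*+\delta^{3/2}$. Let $\tau^+$ be obtained from
$\tau$ by moving $n_+$ units from state $0$ to state $*$. Then
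$\xi(\tau^+)>\xi_*+\delta$. For a sufficiently large constant $M$, the
multinomial local limit theorem gives
\[
 \Pr(\mathcal T)\ge c_2\delta^{3/2},\qquad
 \Pr(\tau^+)\ge c_2\Pr(\tau)\quad(\tau\in\mathcal T)
\]
for large $n$. Both $M$ and $c_2>0$ depend only on the stated data.

Average the three conditional probabilities in
\eqref{eq:pat1}--\eqref{eq:pat2} over $\tau$, conditioned on
$\mathcal T$. Apply \eqref{eq:slack} at $t=\xi_*$ for the first two, and
at $t=\xi_*+\delta$ for the third. Each average is at most a constant
times $\eta(t)\delta^{-3/2}+o(1)$. By Markov's inequality, some $\tau$
makes all three probabilities at most four times their averages.
\end{proof}

\subsection{Converse}
We prove Theorem~\ref{thm:game}(ii). Take symmetrized protocols of class
$\A$, along a subsequence, whose errors tend to the left side $e$ of
\eqref{eq:gap}. Put $\xi_*=d/2$. Then
\[
 D_d(\xi_*)=2\Phi\!\left(\frac d{2\sqrt V}\right)-1,\qquad D_d'(\xi_*)=0.
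\]
We will show, for $0<\delta\le1$, that
\begin{equation}\label{eq:goal}
 \eta(\xi_*)\le\delta^2\quad\Longrightarrow\quad
 1-\omega_\A(G)=O(\delta^{1/4}).
\end{equation}
Letting $\delta$ decrease to $\sqrt{\eta(\xi_*)}$ then proves
\eqref{eq:gap}. The case $\eta(\xi_*)\ge1$ is immediate if $c_0\le1$.

Constants in $O(\cdot)$ terms involving $\delta$ depend only on
$K,R,\Lambda$. This is possible because $j_i-j_0=\log N_i$, and there are
finitely many choices of the $N_i$. Terms that vanish with $n$ may depend
on the game. We may assume that $\delta$ is small. Taylor's theorem gives
$\eta(\xi_*+\delta)=O(\delta^2)$. For large $n$, Lemma~\ref{lem:patterns}
thus supplies patterns with
\begin{equation}\label{eq:good}
 \Pr\{L=-\infty\mid\bi_1\}=O(\sqrt\delta),\qquad
 \Pr\{L\le\xi_*+\delta\mid\bi_2\}=O(\sqrt\delta).
\end{equation}
Write $X_l=(c_l,a_l,\beta_l)$ for the resource input at position $l$. Let
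$Y_1$ be the resource output for $\bi_1$, and put $J=J(\bi_1)$. Let $Y_+$
list the contexts at the $n_+$ changed positions. Then $(Y_1,Y_+)$ is the
output for $\bi_2$. The two decoders are those of the protocol at the two
patterns.

\paragraph{One context is unpredictable.}
Let $U\in\mathbb Z_k^m$ be the noiseless part of the target input. Set
$f_1(u,z)=m\log k$ if the noiseless part of $z$ equals $u$, and
$f_1(u,z)=-\infty$ otherwise. Set $f_2(s,u,z)=j_W(s,z)-m\log k$. Both
conditions in \eqref{eq:scores} hold because $U$ is uniform.

Apply Proposition~\ref{prop:broadcast} with $\lambda=2\log n$ and
\[
 t_0=J-m\log k+2\lambda,\qquad
 t_1=nC+(\xi_*+\delta)\sqrt n-m\log k-\lambda .
\]
Since $C>\log k$, we have $t_0\ge0$ for large $n$. The window has length
at least $(\delta-\delta^{3/2})\sqrt n-3\lambda$. Within it, the event
$J-F_1>t-2\lambda$ forces $F_1=-\infty$, and hence $L=-\infty$. The event
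$F_2\ge t+\lambda$ holds whenever $L>\xi_*+\delta$. By \eqref{eq:good},
the integrand is at least $1-O(\sqrt\delta)$. Since
$n_+\log K=\delta\sqrt n+O(1)$, we obtain
\[
 H(Y_+\mid UY_1E)\ge n_+\bigl(\log K-O(\sqrt\delta)\bigr).
\]
By subadditivity, one of the changed positions $l$ satisfies
\begin{equation}\label{eq:context}
 H(c_l\mid UY_1E)\ge\log K-O(\sqrt\delta).
\end{equation}
We fix this position and write $(c,a,\beta)$ for $X_l$.

\paragraph{Its answers are predictable.}
Put $n'=\lfloor n/(R+2)-n^{2/3}\rfloor$ and
$\Sigma=\sum_{i\in\mathcal I}\log N_i$. Among the unchanged positions,
select $n'$ with each state. For each selected position $v$, draw an
independent uniformly random function $\varphi_v:\mathbb Z_k\to\{0,1\}$.
If $v$ has state $i$, put
\[
 Y'_v=\bigl(\pi_i(c_v),\ \varphi_v(\beta_v+a_{v,i})\bigr).
\]
For fixed $\boldsymbol\varphi=(\varphi_v)_v$, the word $Y'$ is a function
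of $Y_1$, with $J'=n'(\Sigma+R+2)$. Also $J-m\log k=n'\Sigma+o(n)$. Apply
Lemma~\ref{lem:fano} at $t=m\log k$, use \eqref{eq:good}, and average
over $\boldsymbol\varphi$. For large $n$,
\begin{equation}\label{eq:budget}
 H(Y'\mid UE\boldsymbol\varphi)\le n'\bigl(\Sigma+O(\sqrt\delta)\bigr).
\end{equation}

Let $E'=(U,E,\boldsymbol\varphi,Y')$, and let $\varphi$ be a fresh random
function. Expand the left side of \eqref{eq:budget} by the chain rule. In
the term for a position $v$ with state $i$, exchange $v$ with $l$. This
fixes all earlier positions, so the term is unchanged by symmetrization.
Conditioning further on all of $E'$ can only decrease it. Each state
occurs $n'$ times, and therefore
\begin{equation}\label{eq:single}
 \sum_{i\in\mathcal I}
 H\bigl(\pi_i(c),\varphi(\beta+a_i)\mid E'\varphi\bigr)
 \le\Sigma+O(\sqrt\delta).
\end{equation}
Position $l$ has state $0$ in $\bi_1$, so $Y_1$ contains $\beta$. The
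random functions are independent of the protocol. Thus
\eqref{eq:context} and data processing give
\begin{equation}\label{eq:independent}
 H(c\mid E'\beta)\ge\log K-O(\sqrt\delta).
\end{equation}
The fibres of $\pi_i$ have size $K/N_i$, so
$H(\pi_i(c)\mid E')\ge\log N_i-O(\sqrt\delta)$. Subtract these bounds from
\eqref{eq:single}. The remaining entropies are nonnegative, and hence
\[
 H\bigl(\varphi(\beta+a_i)\mid\pi_i(c)\,E'\varphi\bigr)=O(\sqrt\delta)
 \qquad\text{for every }i.
\]

The pretty good measurement guesses a classical variable $A$ from a system
$B$ with probability at least $2^{-H(A\mid B)}$ \cite{tomamichel}. Since
$\varphi$ is independent of the other variables, this measurement for
$\varphi(\beta+a_i)$ is the one for $\beta+a_i$, followed by $\varphi$.
Two distinct values have different images with probability $1/2$. The
error for $\beta+a_i$ is thus exactly twice the error for its image. It
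follows that a measurement on $E'\beta$, depending only on
$(i,\pi_i(c))$, returns $a_i$ with probability $1-O(\sqrt\delta)$.

\paragraph{Extracting the strategy.}
Let $B=E'\beta$, and let $\sigma_{caB}$ be the state of the context, the
answer, and $B$. Write $u_c$ for the uniform law on contexts. Equation
\eqref{eq:independent} says that
\[
 D(\sigma_{cB}\|u_c\otimes\sigma_B)=O(\sqrt\delta).
\]
The squared fidelity of these two states is therefore at least
$1-O(\sqrt\delta)$.

For $\A=\EA$, let the players share a purification of $\sigma_B$, with $B$
held by the receiver. For each $c$, purify the conditional state of $aB$,
with all systems other than $B$ on the sender's side. Uhlmann's theorem
gives a sender isometry whose output has overlap with this purification
equal to the fidelity of the two marginals on $B$. On question $c$, the
sender applies that isometry and measures $a$. For uniform $c$, the
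resulting state of $caB$ has squared fidelity at least $1-O(\sqrt\delta)$
with $\sigma_{caB}$. Their trace distance is $O(\delta^{1/4})$. With the
receiver's measurements found above, the players win with probability
$1-O(\delta^{1/4})$.

For $\A=\SR$, the system $B$ is classical. The players share it, and the
sender samples $a$ from $\sigma(a\mid c,B)$, arbitrarily where this is
undefined. Pinsker's inequality gives the same bound. This proves
\eqref{eq:goal}.

\subsection{Achievability}
We prove Theorem~\ref{thm:game}(i). Take a strategy that loses with
probability at most $\zeta$. On target input $(c,\beta)$, the sender
obtains an answer $a$ and transmits $(c,a,\beta)$. If $i\in[R]$, the
receiver answers the question $(i,\pi_i(c))$ and subtracts the result from
the last output symbol. Otherwise the output is left unchanged. This
simulates $W_G$ with worst-input error at most $K\zeta$. Independent
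copies give error at most $nK\zeta$. Since $\zeta$ is arbitrary,
$e_\A(n,n)=0$. This also settles $d\le0$.

For $d>0$, it remains to convert $W_G^{\otimes n}$ to $W_G^{\otimes m}$,
with $m=m_n(d)$, using shared randomness. Let $W'$ be the channel $W_G$
with its uniform state law $p$ replaced by
\[
 p'_i=p_i\bigl(1-s(j_i-C)\bigr),
\]
where $s>0$ is small enough that $p'$ is positive. Its capacity is
$C'=C-sV>0$. Fix $\zeta>0$ and put
\[
 m'=\left\lceil\frac{(1+\zeta)d\sqrt n}{sV}\right\rceil,\qquad
 n''=m'-(m-n).
\]
Then $n''C-m'C'=m'sV-(m-n)C\ge\zeta d\sqrt n$. Both lengths have order
$\sqrt n$, and $m'/n''$ has a limit strictly below $C/C'$. Coding followed
by simulation \cite{shannon,bennett} converts $n''$ uses of $W_G$ to $m'$
uses of $W'$ with vanishing worst-input error. Serve a shared uniformly
random set of $m'$ target positions in this way. Serve the other
$m-m'=n-n''$ positions directly.

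Up to an error $o(1)$, the resulting state word is exchangeable and
independent of the input. Given this word, the output is the correct
function of the input. The conversion error is thus at most $o(1)$ plus
the distance between the simulated and ideal count vectors. Each is the
sum of a multinomial vector with parameters $(m-m',p)$ and an independent
one with parameters $(m',p')$ or $(m',p)$. The latter vectors are within
$o(\sqrt n)$ of their means with probability tending to one. The means
differ by $\sqrt n\,(v+o(1))$, where
\[
 v_i=-\frac{(1+\zeta)d}{V}\,p_i(j_i-C),\qquad
 \sum_i\frac{v_i^2}{p_i}=\frac{(1+\zeta)^2d^2}{V}.
\]
By the multinomial local limit theorem, the distance tends to that between
two Gaussians with this squared Mahalanobis separation. It equals
$2\Phi((1+\zeta)d/(2\sqrt V))-1$. Letting $\zeta\downarrow0$ gives the
upper bound $\mathcal E(d)$, and \eqref{eq:gap} gives the matching lower
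bound.

\subsection{Inversion and undecidability}
If $\omega_\A(G)=1$, the limiting error is $\mathcal E(d)$, which is
strictly increasing for $d>0$. Monotonicity in the target length gives
$\underline d{}^{\,\A}_\epsilon=\overline d{}^{\,\A}_\epsilon=d_\epsilon$.

Suppose instead that $\omega_\A(G)\le1-\gamma$ with $\gamma>0$. Take
$\Lambda=d_\epsilon+\sqrt V$ and $g=c_0\gamma^8\le1$. The function
$2\Phi(d/(2\sqrt V))-1$ has slope at most $1/\sqrt{2\pi V}$. The right
side of \eqref{eq:gap} therefore exceeds $\epsilon$ at
$d=d_\epsilon-g\sqrt V$, and
\begin{equation}\label{eq:inversion}
 \overline d{}^{\,\A}_\epsilon\le d_\epsilon-g\sqrt V .
\end{equation}
This completes the proof of Theorem~\ref{thm:game}. With $\Lambda=1$ and
$\epsilon_0=c_0\gamma^8$, equation \eqref{eq:gap} at $d=0$ and at small
negative $d$ also gives
\begin{equation}\label{eq:sign}
 \liminf_ne_\A(n,n)\ge\epsilon_0,\qquad
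 \overline d{}^{\,\A}_\epsilon<0\quad\text{for }\epsilon<\epsilon_0 .
\end{equation}

A \emph{binary constraint system} consists of sets $\mathcal V_c$ of
Boolean variables, called contexts, each with a set of satisfying
assignments. In its game, the players receive independent uniform contexts
$c,c'$. They win if they return satisfying assignments that agree on
$\mathcal V_c\cap\mathcal V_{c'}$. We use the following form of
$\mathrm{MIP}^*=\mathrm{RE}$, which Mastel and Slofstra derive from
\cite{mipre,nz}.

\begin{theorem}[{\cite[Corollary~4.2]{ms}}]\label{thm:ms}
There are constants $K$ and $s_0<1$ and an algorithm that maps a Turing
machine to a binary constraint system with at most $K$ contexts. The
entangled value of its game is one if the machine halts, and at most $s_0$
otherwise.
\end{theorem}

\begin{lemma}\label{lem:bcs}
Let $K$ be even. From a binary constraint system with at most $K$
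contexts, each having a satisfying assignment, one can compute a partition
game $G$ with $R=K$ whose maps $\pi_i$ depend only on $K$. For
$\A\in\{\SR,\EA\}$, let $w_\A$ be the value of the constraint system game.
Then $w_\A=1$ implies $\omega_\A(G)=1$, and
\[
 1-w_\A\le10K^2\bigl(1-\omega_\A(G)\bigr).
\]
\end{lemma}
\begin{proof}
Add contexts without variables until there are exactly $K$. Decompose the
complete graph on $[K]$ into $K-1$ perfect matchings. For $i<K$, let
$\pi_i(c)$ be the edge $\{c,c'\}$ of the $i$th matching. Let $\pi_K$ be
the identity. Each satisfying assignment for $c$ defines an answer $a$:
the entry $a_K$ is the whole assignment, and $a_i$ is its restriction to
$\mathcal V_c\cap\mathcal V_{c'}$. Encode these entries in $\mathbb Z_k$
for a large enough $k$, using the same encoding at both ends of an edge.

Given a strategy for the constraint system game, the receiver answers an
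edge by measuring for its smaller endpoint and restricting the result. An
answer can be wrong only if that strategy loses on a pair $(c,c')$ or
$(c,c)$. Hence $w_\A=1$ implies $\omega_\A(G)=1$.

Conversely, take a projective strategy for $G$ with state $\psi$ and loss
probability $\zeta$. It loses on each $(c,i)$ with probability at most
$\zeta'=K^2\zeta$. Let the receiver answer a context $c'$ with the
measurement for $(K,c')$. This assignment is satisfying except with
probability $\zeta'$, and the loss on $c=c'$ is at most $\zeta'$.

For $c\ne c'$, consider four measurements, each restricted to
$\mathcal V_c\cap\mathcal V_{c'}$: the sender's for $c$, the receiver's for
$\{c,c'\}$, the sender's for $c'$, and the receiver's for $(K,c')$.
Consecutive ones disagree with probability at most $\zeta'$. For
projective measurements $P,P'$ on opposite sides,
$\sum_b\|(P_b-P'_b)\psi\|^2$ is twice the probability of disagreement. By
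the triangle inequality, the first and last disagree with probability at
most $9\zeta'$. The loss on every pair is thus at most $10\zeta'$. Both
constructions preserve classical strategies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In Theorem~\ref{thm:ms}, we may take $K$ even and $s_0\ge1/2$. If some
context has no satisfying assignment, the machine does not halt. In that
case replace the system by the two constraints $x=0$ and $x=1$, whose game
has value $1/2$. Apply Lemma~\ref{lem:bcs} and return $T=T_G$ and $k$.

The maps $\pi_i$ are the same for every machine. Thus
$W_G=W_0\otimes\id_k$ for the fixed channel
$W_0:c\mapsto(i,\pi_i(c))$, and $V$ is fixed. If the machine halts, then
$\omega_\EA(G)=1$, which gives (i). Otherwise
$\omega_\EA(G)\le1-\gamma$ for the absolute constant
$\gamma=(1-s_0)/(10K^2)$. Equations \eqref{eq:inversion} and
\eqref{eq:sign} give (ii).
\end{proof}

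\begin{proof}[Proof of Corollary~\ref{cor:separations}]
Part (i) follows from Theorem~\ref{thm:game}. For (ii), apply
Lemma~\ref{lem:bcs} to the clauses of a 3-SAT formula, with $k=8$. The
channels are computed in polynomial time, and $\omega_\SR(G)=1$ exactly
when the formula is satisfiable.

For (iii), the hierarchy of \cite{npa} certifies in finite time that a game
has commuting-operator value below one, whenever this is true. If it were
true for the games of all nonhalting machines, the halting problem would be
decidable. Some nonhalting machine therefore gives a game with a perfect
commuting-operator strategy. The one-use protocol above converts $T_G$ to
$W_G$ exactly with this strategy, while Theorem~\ref{thm:main}(ii) bounds
the EA error.
\end{proof}

\appendix
\section{An entanglement-assisted converse for BEC-to-BSC conversion}
\label{app:bec}
We use the auxiliary variable of \cite[Appendix~C]{ob} and \cite{kop}. Write
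$C_q$ for the capacity of $\mathrm{BSC}(q)$ and $\ell_q=\log((1-q)/q)$. The
information density at length $m$ is
\[
 j_q(s,z)=mC_q-\ell_q\bigl(d_H(s,z)-mq\bigr),
\]
where $d_H$ is the Hamming distance. Fix $0<\theta<1/2$ and put
\[
 q'=\theta+(1-2\theta)q,\qquad \kappa=\frac{C_{q'}}{C_q},\qquad
 \mu=\frac{(1-2\theta)\ell_{q'}}{\ell_q}.
\]
As observed in \cite{ob},
\begin{equation}\label{eq:mukappa}
 0<\mu<\kappa<1 .
\end{equation}
Indeed, $A(x)=C_{(1-x)/2}=\sum_{j\ge1}x^{2j}/(2j(2j-1)\ln2)$ has positive
coefficients, so $xA'(x)/A(x)$ is strictly increasing. The ratio
$\mu/\kappa$ is its value at $1-2q'$ divided by its value at $1-2q$.

\begin{proposition}\label{prop:bec}
For the channels of Theorem~\ref{thm:bec}, suppose that the supremum
defining $\mathcal E(d)$ is attained. Along any sequence with $n\to\infty$
and $(mC_q-n\alpha)/\sqrt n\to d$, we have
$\liminf e_\EA(n,m)>\mathcal E(d)$.
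\end{proposition}
\begin{proof}
Let $\xi_*$ maximize $D_d$, and suppose the claim is false. By
Lemma~\ref{lem:patterns}, there are symmetrized protocols, along a
subsequence, with $\eta(\xi_*)=0$. Then
$\eta(\xi_*+\delta)=O(\delta^2)$. Fix a small $\delta$ and take the two
patterns of that lemma. Write $L_1,L_2$ for $L$ under these patterns. Both
exceed $\xi_*$ with probability tending to one, and
\[
 \Pr\{L_2\le\xi_*+\delta\}\le w+o(1),\qquad w=O(\sqrt\delta),\quad w\le1.
\]
Here $Y_1$ consists of the $J=J(\bi_1)$ bits visible under $\bi_1$, and
$Y_+$ consists of $n_+=\lceil\delta\sqrt n\rceil$ further bits.

Let $U$ be the output of $\mathrm{BSC}(\theta)^{\otimes m}$ on input $S$.
The functions
\[
 f_1(u,z)=j_{q'}(u,z),\qquad f_2(s,u,z)=j_q(s,z)-j_{q'}(u,z)
\]
satisfy \eqref{eq:scores} with equality. Given $(S,Z)$, the distance
$d_H(U,Z)$ is a sum of independent bits, with mean
$m\theta+(1-2\theta)d_H(S,Z)$ and variance $m\theta(1-\theta)$. With
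$t_n=mC_{q'}+\mu(n\alpha-mC_q)=\kappa n\alpha+O(\sqrt n)$, it follows that
\begin{align*}
 F_1&=t_n+\sqrt n\,(\mu L_1+\Gamma_1),\\
 F_2&=n\alpha-t_n+\sqrt n\,\bigl((1-\mu)L_2-\Gamma_2\bigr).
\end{align*}
By the Berry--Esseen theorem, the conditional laws of $\Gamma_1$ and
$\Gamma_2$ given $(S,Z)$ converge uniformly to the same centred Gaussian.
Let $\Psi$ be its upper tail function.

At the threshold $t=n\alpha-t_n+\sqrt n\,((1-\mu)\xi_*+x)$, with
$\lambda=2\log n$, we obtain
\begin{align*}
 \Pr\{F_2\ge t+\lambda\}
   &\ge(1-w)\Psi\bigl(x-(1-\mu)\delta\bigr)+w\Psi(x)-o(1),\\
 \Pr\{J-F_1>t-2\lambda\}&\le\Psi(x-\delta^{3/2})+o(1),
\end{align*}
uniformly in $x$. For bounded $x$ and large $n$, these thresholds are
positive because $\kappa<1$. Apply Proposition~\ref{prop:broadcast} on
$|x|\le M$. Let $n\to\infty$ and then $M\to\infty$. Since
$\int(\Psi(x-b)-\Psi(x))\,dx=b$, this gives
\begin{equation}\label{eq:bec-lower}
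 \liminf\frac{H(Y_+\mid UY_1E)}{\sqrt n}
 \ge(1-w)(1-\mu)\delta-\delta^{3/2}.
\end{equation}

For an upper bound, apply Lemma~\ref{lem:fano} with $Y'=Y_1$ and
$t=t_n-n^{2/3}$. As $\Pr\{F_1<t\}\to0$, we have
$H(Y_1\mid UE)\le(1-\kappa+o(1))J$. By symmetrization, each term in the
chain rule for $H(Y_1\mid UE)$ is at least the entropy of one further bit
given $UY_1E$. Hence
\[
 H(Y_+\mid UY_1E)\le\frac{n_+}{J}H(Y_1\mid UE)
 \le(1-\kappa+o(1))\,\delta\sqrt n .
\]
Compare this with \eqref{eq:bec-lower}, divide by $\delta$, and let
$\delta\downarrow0$. We obtain $\kappa\le\mu$, contradicting
\eqref{eq:mukappa}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bec}]
The NS bound gives $\overline d{}^{\,\EA}_\epsilon\le d_\epsilon$. The
function $D_{d_\epsilon}$ vanishes at infinity and has supremum
$\epsilon>0$, which is therefore attained. Equality of the coefficients
would give a subsequence with $(mC_q-n\alpha)/\sqrt n\to d_\epsilon$ and
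$e_\EA(n,m)\le\epsilon$. This contradicts Proposition~\ref{prop:bec}. At
resonance, $D_0$ is identically zero, so the proposition also applies at
$d=0$.
\end{proof}

\end{document}
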